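\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cosoc}{\operatorname{cosoc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Supercuspidality for slopes in $(0,1)$]{A short proof of supercuspidality for reductions of $\mathrm{GL}_2(\mathbb Q_{p^f})$-representations of slopes in $(0,1)$}
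\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Theta_{k,a_p}$ be the standard integral structure in the locally algebraic representation of $\mathrm{GL}_2(\mathbb Q_{p^f})$ with weights $k$ and Hecke eigenvalue $a_p$, where $p$ is odd and $0<v(a_p)<1$. Ghate and Pandey proved that, for large weights and outside an exceptional set, the top piece of the reduction of $\Theta_{k,a_p}$ has only supercuspidal irreducible quotients. We deduce all cases of their theorem from one congruence, obtained by expanding the Hecke operator to first order. The argument needs weaker hypotheses, and it extends to the irreducible quotients of the whole reduction.
\end{abstract}
\maketitle

\section{Introduction}

Fix an odd prime $p$, and let $v$ be the valuation on $\bar\Q_p$ with $v(p)=1$. To a weight $k\geq 2$ and a number $a_p$ of positive slope $v(a_p)$, Breuil \cite{Br} attached a locally algebraic representation $\Pi_{k,a_p}$ of $\GL_2(\Q_p)$ with an integral structure $\Theta_{k,a_p}$. Through the local Langlands correspondences, the reduction $\bar\Theta_{k,a_p}$ determines the semisimplified reduction of a two-dimensional crystalline representation. Buzzard and Gee \cite{BG1,BG2} computed it for slopes in $(0,1)$. It is supercuspidal, except for certain $a_p$ of slope $\frac12$ when $k\equiv 3 \bmod (p-1)$.

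Now let $q=p^f$, and let $\Q_q$ be the unramified extension of $\Q_p$ of degree $f$. The same objects can be defined for $G=\GL_2(\Q_q)$ and a tuple of weights $k=(k_0,\dots,k_{f-1})$, but for $f>1$ there is no correspondence to appeal to. Ghate and Pandey \cite{GP} studied the reduction directly. Put $r_i=k_i-2$ and $r=\sum_i r_ip^i$. For slopes in $(0,1)$ they showed that $\bar\Theta_{k,a_p}$ is a quotient of the compact induction $\ind_{KZ}^GQ$, where $Q$ is a principal series of $\GL_2(\F_q)$ modulo one irreducible submodule. The cosocle of $Q$ is irreducible, and it gives rise to a quotient $F_t$ of $\bar\Theta_{k,a_p}$. (The definitions are recalled in Sections~\ref{sec:hecke} and~\ref{sec:cosocle}.) Their main theorem concerns $F_t$. The purpose of this paper is to give a short proof of it, in the following form.

\begin{thm}\label{thm:main}
Let $p>2$, $f\geq1$, $0<v(a_p)<1$, and $r_i\geq p$ for all $i$. If $v(a_p)=\frac12$ and $r\equiv p^h \bmod (q-1)$ for some $0\leq h\leq f-1$, suppose also that
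\[
v(a_p^2-pr_h)<\tfrac32 .
\]
Then the surjection $\ind_{KZ}^G\cosoc(Q)\twoheadrightarrow F_t$ kills the image of the Hecke operator $T$. In particular, every irreducible quotient of $F_t$ is supercuspidal.
\end{thm}

This contains \cite[Theorem 1.1]{GP} and the more precise \cite[Theorems 7.1, 8.1 and 8.2]{GP}, which require $r_i>q+p-2$ and, in the exceptional case, $v(a_p^2-pr_h)=1$. The bound $\frac32$ cannot be raised in general (Remark~\ref{rmk:sharp}). With one more paragraph we obtain the following statement, which is in \cite{GP} for $r\equiv0\bmod(q-1)$.

\begin{cor}\label{cor:whole}
Under the hypotheses of Theorem~\ref{thm:main}, every irreducible quotient of $\bar\Theta_{k,a_p}$ is supercuspidal.
\end{cor}

The method also recovers the other supercuspidality theorem of Ghate and Pandey, \cite[Theorem 1.3]{GP}. Indices are read modulo $f$.

\begin{thm}\label{thm:second}
Let $p>2$, $f\geq2$, $\frac12<v(a_p)<1$, and $r_i\geq p$ for all $i$. Let $r\equiv bp^h\bmod(q-1)$ with $1\leq b\leq p-1$. Suppose that $p\nmid r_{h+1}$ and, if $b=1$, that $p\mid r_h$. Let $\sigma'$ be the second weight from the top in the socle filtration of $Q$, and let $F'$ be the corresponding subquotient of $\bar\Theta_{k,a_p}$. Then $\ind_{KZ}^G\sigma'\twoheadrightarrow F'$ kills the image of $T$, so every irreducible quotient of $F'$ is supercuspidal.
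\end{thm}

Let us explain where the saving comes from. The proof in \cite{GP} constructs functions $\phi$ on the tree for which $(T-a_p)\phi$ is integral and has a prescribed reduction. It uses congruences for sums of products of binomial coefficients, and a lemma which perturbs these products until the sums vanish modulo $p^2$. It treats separately the cases $r\equiv0$, $r\equiv p^h$ and the remaining $r$. The case $r\equiv p^h$ is subdivided according to the slope and to whether $p$ divides $r_h$.

We compute instead inside $\Theta=\Theta_{k,a_p}$. By Taylor's formula, the relation $T=a_p$ expresses $a_p$ times the class of a polynomial, modulo $p^2\Theta$, in terms of its values and first derivatives at $q+1$ points. The values multiply translates of the class $x$ of the highest monomial. It is known that $x$ dies in the reduction. Our observation is that one should keep the more precise fact $x\in a_p\Theta$ and put it back into the same formula. Values divisible by $p$ are then negligible modulo $pa_p\Theta$, so nothing has to be perturbed, and the only sums left to evaluate are $\sum_{\mu\in\F_q}\mu^n$. The result is one congruence, valid for every residue of $r$ and every slope in $(0,1)$ (Theorem~\ref{thm:cong}).

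The two polynomials $\Delta$ and $S$ to which we apply the formula are not new. For $f=1$ and $r\equiv1$ they appear in \cite[\S4]{BG2}, where $S$ is also evaluated by power sums; that paper adds correction terms and reaches a higher precision. For general $f$ they appear in \cite{GP}, with $S$ expanded in monomials, as does the twisted sum of Section~\ref{sec:second}. Lemma~\ref{lem:Q} is due to \cite[\S4]{BG1} for $f=1$ and to \cite[\S5]{GP} in general, and we reprove it. Values and derivatives at rational points are used in \cite{GJ} to study symmetric powers, and computations modulo the image of $T-a_p$ with $p$-adic error terms are used for $f=1$ in \cite{Ars}.

No result of \cite{GP} is assumed. We quote only standard facts on representations of $\GL_2(\F_q)$, the classification of Barthel and Livn\'e, and a dimension count from \cite{GJ} which matches our definition of $Q$ with that of \cite{GP}. The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:hecke}--\ref{sec:cosocle}. Sections~\ref{sec:whole} and~\ref{sec:second} prove Corollary~\ref{cor:whole} and Theorem~\ref{thm:second}. We do not address the separate question of whether $\bar\Theta_{k,a_p}$ is nonzero.

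\section{A formula for the Hecke operator}\label{sec:hecke}

Throughout, $p>2$, $0<v(a_p)<1$ and $r_i\geq p$ for all $i$. Let $\Z_q\subset\bar\Z_p$ be the ring of integers of $\Q_q$, with Frobenius $\mathrm{Fr}$ and Teichm\"uller lift $\lambda\mapsto[\lambda]$. Let $K=\GL_2(\Z_q)$, and let $Z$ be the center of $G$.

We write $X=(X_0,\dots,X_{f-1})$ and $Y=(Y_0,\dots,Y_{f-1})$, and operate on tuples componentwise. An element $c$ of $\Z_q$ or $\F_q$ is identified with the tuple $(\mathrm{Fr}^i c)_i$. For a tuple $n=(n_i)$ of exponents we put $X^n=\prod_iX_i^{n_i}$, and we also write $n$ for the integer $\sum_in_ip^i$. For $c\in\F_q$ the two meanings of $c^n$ agree.

For a $\Z_q$-algebra $R$, let $V(R)=\bigotimes_i\mathrm{Sym}^{r_i}R^2$ be the module of polynomials $P(X,Y)$ over $R$ which are homogeneous of degree $r_i$ in each pair $X_i,Y_i$. The group $K$ acts by
\[
\mat abcd P=P(aX+cY,\,bX+dY),
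\]
and $p\in Z$ acts trivially. We write $[g,P]$ for the element $g\otimes P$ of $\ind_{KZ}^GV(R)=R[G]\otimes_{R[KZ]}V(R)$. Put $\PP=\F_q\cup\{\infty\}$ and
\[
g_\lambda=\begin{pmatrix}p&[\lambda]\\0&1\end{pmatrix}\quad(\lambda\in\F_q),\qquad
g_\infty=\begin{pmatrix}0&1\\p&0\end{pmatrix},\qquad
w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The Hecke operator is the $G$-endomorphism defined by
\begin{equation}\label{eq:T}
T[g,P]=\sum_{\lambda\in\F_q}\big[gg_\lambda,\,P(X,-[\lambda]X+pY)\big]+\big[gg_\infty,\,P(pY,X)\big].
\end{equation}
Since $g_\infty=\mat100p w$, the last term equals the more familiar $[g\mat100p,P(pX,Y)]$.

Let $\Theta=\Theta_{k,a_p}$ be the image of $\ind_{KZ}^GV(\bar\Z_p)$ in
\[
\Pi_{k,a_p}=\ind_{KZ}^GV(\bar\Q_p)/(T-a_p).
\]
It is $G$-stable and torsion-free. Its reduction is $\bar\Theta=\Theta/\mathfrak m\Theta$, where $\mathfrak m$ is the maximal ideal of $\bar\Z_p$, and a bar will denote the image of an element in $\bar\Theta$. Let $\cl P\in\Theta$ be the class of $[\Id,P]$, so that $\kappa\cl P=\cl{\kappa P}$ for $\kappa\in KZ$. Put
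\[
x=\cl{X^r},\qquad y_i=\cl{X^rY_i/X_i}.
\]
For $P\in V(\Z_q)$, define its values and first derivatives at the points of $\PP$ by
\begin{align*}
P_\lambda&=P(1,-[\lambda]), & P_{\lambda,i}&=\frac{\partial P}{\partial Y_i}(1,-[\lambda])\qquad(\lambda\in\F_q),\\
P_\infty&=P(0,1), & P_{\infty,i}&=\frac{\partial P}{\partial X_i}(0,1).
\end{align*}

\begin{lem}\label{lem:taylor}
For $P\in V(\Z_q)$ we have
\[
a_p\cl P\equiv\sum_{\lambda\in\PP}g_\lambda\Big(P_\lambda\,x+p\sum_iP_{\lambda,i}\,y_i\Big)\mod p^2\Theta .
\]
\end{lem}

\begin{proof}
The left side is the class of $T[\Id,P]$. By Taylor's formula and homogeneity, the polynomial which accompanies $g_\lambda$ in \eqref{eq:T} is congruent to $P_\lambda X^r+p\sum_iP_{\lambda,i}X^rY_i/X_i$ modulo $p^2$.
\end{proof}

\section{A congruence in $\Theta_{k,a_p}$}\label{sec:cong}

Let $s$ be the integer with $1\leq s\leq q-1$ and $s\equiv r\bmod(q-1)$, identified with the tuple $(s_i)$ of its digits in base $p$. Since $r_i>s_i$, we may put
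\[
\Delta=Y^r-X^{r-s}Y^s,\qquad \delta=\cl\Delta .
\]

\begin{lem}\label{lem:key}
\leavevmode
\begin{enumerate}
\item We have $a_p\delta\equiv g_\infty x \bmod p\Theta$. In particular, $x\in a_p\Theta$.
\item If $P\in V(\Z_q)$ satisfies $P_\lambda\equiv0\bmod p$ for all $\lambda\in\PP$, then
\[
a_p\cl P\equiv p\sum_{\lambda\in\PP}\sum_iP_{\lambda,i}\,g_\lambda y_i\mod pa_p\Theta ,
\]
and here the $P_{\lambda,i}$ matter only modulo $p$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Delta_\infty=1$, and $\Delta_\lambda\equiv(-\lambda)^r-(-\lambda)^s=0\bmod p$ for $\lambda\in\F_q$. So (1) follows from Lemma~\ref{lem:taylor} and the inclusion $p\Theta\subset a_p\Theta$. In (2), each $P_\lambda x$ lies in $pa_p\Theta$ by (1), and $p^2\Theta\subset pa_p\Theta$. Now apply Lemma~\ref{lem:taylor} again.
\end{proof}

As $p>2$, the integers $0,1,p,\dots,p^{f-1}$ are distinct modulo $q-1$. Let $\varepsilon=1$ if $r\equiv0\bmod(q-1)$, and $\varepsilon=0$ otherwise. Let $\rho=r_h$ if $r\equiv p^h\bmod(q-1)$, and $\rho=0$ if there is no such $h$. Finally, put
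\[
U=\sum_{\mu\in\F_q}g_\mu+\varepsilon g_\infty\in\Z[G].
\]

\begin{thm}\label{thm:cong}
We have $(a_p^2-p\rho)\,U\delta\in pa_p\Theta$.
\end{thm}

\begin{proof}
Since $g_\mu g_\infty=p\mat{[\mu]}110$ and $g_\infty^2=p$, we have $Ug_\infty x=\cl S$, where
\[
S=\sum_{\mu\in\F_q}([\mu]X+Y)^r+\varepsilon X^r .
\]
Applying $a_pU$ to Lemma~\ref{lem:key}(1) therefore gives
\begin{equation}\label{eq:US}
a_p^2\,U\delta\equiv a_p\cl S\mod pa_p\Theta .
\end{equation}
For $n>0$, the sum $\sum_{\mu\in\F_q}\mu^n$ is $-1$ if $q-1$ divides $n$, and is $0$ otherwise. Hence, modulo $p$ and for $\lambda\in\F_q$,
\begin{align*}
S_\lambda&\equiv\sum_\mu(\mu-\lambda)^r+\varepsilon=0, &
S_{\lambda,i}&\equiv r_i\sum_\mu(\mu-\lambda)^{r-p^i}=
\begin{cases}-r_i&\text{if }s=p^i,\\0&\text{otherwise,}\end{cases}\\
S_\infty&=q\equiv0, &
S_{\infty,i}&\equiv r_i\sum_\mu\mu^{p^i}=0 .
\end{align*}
So Lemma~\ref{lem:key}(2) applies to $S$. If $s$ is not a power of $p$, it gives $a_p\cl S\equiv0\bmod pa_p\Theta$. If $s=p^h$, it gives $a_p\cl S\equiv-pr_hUy_h \bmod pa_p\Theta$; in that case $\delta=wx-y_h$, so $y_h\equiv-\delta\bmod a_p\Theta$. Either way, $a_p\cl S\equiv p\rho\,U\delta\bmod pa_p\Theta$. Comparing with \eqref{eq:US} proves the theorem.
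\end{proof}

\begin{cor}\label{cor:U}
Under the hypotheses of Theorem~\ref{thm:main}, we have $U\bar\delta=0$ in $\bar\Theta$.
\end{cor}

\begin{proof}
Since $\Theta$ is torsion-free, it suffices to check that $v(a_p^2-p\rho)<1+v(a_p)$. If $\rho=0$ or $v(a_p)\neq\frac12$, then $a_p^2$ and $p\rho$ have different valuations, so $v(a_p^2-p\rho)\leq2v(a_p)<1+v(a_p)$. In the remaining case the inequality is our hypothesis.
\end{proof}

\section{The cosocle of $Q$}\label{sec:cosocle}

It remains to recall the definitions of $Q$ and $F_t$, and to recognize $U$ as the Hecke operator.

\subsection{Weights and principal series}
Let $\Gamma=\GL_2(\F_q)$, and let $B$ be its upper triangular subgroup. Let $I$ and $I(1)$ be the preimages in $K$ of $B$ and of its unipotent radical. Put $V_r=V(\bar\F_p)$, and define $V_n$ in the same way from the digits of any $0\leq n\leq q-1$. We use the following standard facts, for which see \cite[\S2]{BP}. The weights, that is, the irreducible $\bar\F_p$-representations of $\Gamma$, are the $V_n\otimes\det^m$ with $0\leq n\leq q-1$. The $I(1)$-invariants of such a weight are spanned by $X^n$. The principal series $\ind_B^\Gamma d^r$, induced from $\mat ab0d\mapsto d^r$, has the irreducible cosocle
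\[
\sigma=V_{q-1-s}\otimes{\det}^{s}
\]
if $s<q-1$. If $s=q-1$, then $\sigma$ is trivial and the principal series is $\sigma\oplus V_{q-1}$.

Evaluation on the bottom row is a $\Gamma$-map
\[
\ev\colon V_r\longrightarrow\ind_B^\Gamma d^r,\qquad \ev(P)\mat abcd=P(c,d).
\]
The function $\ev(\Delta)$ is supported on $B$ and has value $1$ at the identity. So it generates the principal series, and $I$ acts on it by $d^r$. In particular $\ev$ is onto. Let $V_r^*$ be its kernel, let $X_r\subset V_r$ be the $\Gamma$-submodule generated by $X^r$, and put
\[
Q=V_r/(V_r^*+X_r).
\]
Since $X^r$ and $X^s$ define the same function on $\F_q^2$, the module $\ev(X_r)$ is a copy of the weight $V_s$. Thus $Q\cong(\ind_B^\Gamma d^r)/V_s$, and $\cosoc(Q)=\sigma$ in all cases.

\begin{rmk}
In \cite{GP}, where $r_i\geq q$, the space $V_r^*$ is defined as the span of the multiples of the polynomials $X_iY_{i-1}^p-Y_iX_{i-1}^p$. This span lies in the kernel of $\ev$, and it has codimension $q+1$ by \cite[Theorem 1.3]{GJ} with $m=0$. So the two definitions agree.
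\end{rmk}

\begin{lem}\label{lem:Q}
The natural surjection $\ind_{KZ}^GV_r\twoheadrightarrow\bar\Theta$ factors through $\ind_{KZ}^GQ$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:key}(1) we have $\bar x=0$, which deals with $X_r$. As $\ev$ is defined over $\F_q$, its kernel is spanned by reductions of polynomials $P\in V(\Z_q)$ with all $P_\lambda\equiv0\bmod p$. For these, Lemma~\ref{lem:taylor} gives $\cl P\in(p/a_p)\Theta\subset\mathfrak m\Theta$.
\end{proof}

\subsection{The top quotient}
By definition, $F_t$ is the quotient of $\bar\Theta$ by the image of $\ind_{KZ}^GQ'$, where $Q'$ is the kernel of $Q\to\sigma$. So there is a surjection $\ind_{KZ}^G\sigma\twoheadrightarrow F_t$.

We recall two facts from Barthel and Livn\'e \cite{BL1}; see also \cite[\S1 and Lemma 3.1]{Pas}. Let $\tau$ be a weight and $e\in\tau^{I(1)}$. First, if $\dim\tau>1$ then
\begin{equation}\label{eq:Tweight}
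T[\Id,e]=\sum_{\mu\in\F_q}[g_\mu,e],
\end{equation}
while for the trivial weight there is the extra term $[g_\infty,e]$. This is just \eqref{eq:T} modulo $p$ for $P=X^n$. Second, every irreducible quotient of $(\ind_{KZ}^G\tau)/T$ is supercuspidal, that is, not a subquotient of a principal series of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e\in\sigma$ be the image of $\Delta$. Like $\ev(\Delta)$, it is an $I(1)$-invariant generator. The weight $\sigma$ is trivial if $\varepsilon=1$, and has dimension greater than one if $\varepsilon=0$. Hence $T[\Id,e]=U[\Id,e]$. The image of this element in $F_t$ is the class of $U\bar\delta$, which is zero by Corollary~\ref{cor:U}. Since $T[\Id,e]$ generates the image of $T$ as a $G$-module, $F_t$ is a quotient of $(\ind_{KZ}^G\sigma)/T$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Let $f=1$, $r\equiv1\bmod(p-1)$, $p\nmid r-1$ and $v(a_p)=\frac12$. If $v(a_p^2-pr)\geq\frac32$, then the associated crystalline representation has reducible reduction by \cite[Theorem A]{BG2}, so $\bar\Theta$ has no supercuspidal constituent. The bound in Theorem~\ref{thm:main} is therefore sharp for these $r$. When $f=1$ and $p\mid r-1$, the result of \cite{BG2} goes further than ours.
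\end{rmk}

\section{Irreducible quotients of $\bar\Theta_{k,a_p}$}\label{sec:whole}

Corollary~\ref{cor:U} holds in $\bar\Theta$, and not only in $F_t$. To exploit this we use the classification in \cite{BL1,BL2}. An irreducible smooth $\bar\F_p$-representation of $G$ which has a central character and is not supercuspidal is a character, a twist of the Steinberg representation, or a principal series. Its $I(1)$-invariants then have dimension $1$, $1$ or $2$, respectively. The idea of detecting supercuspidality through the action of $U$ on these invariants is standard; compare \cite{Vig,Pas}.

\begin{proof}[Proof of Corollary~\ref{cor:whole}]
If $\varepsilon=1$, then $Q=\sigma$ and $\bar\Theta=F_t$. So let $\varepsilon=0$. Lemma~\ref{lem:key}(1), followed by Lemma~\ref{lem:taylor} for $P=X^r$, gives
\[
a_pUg_\infty\delta\equiv Ux\equiv a_px\mod p\Theta .
\]
Hence $Ug_\infty\bar\delta=\bar x=0$, so $U$ kills both $\bar\delta$ and $g_\infty\bar\delta$.

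Suppose that $\pi$ is an irreducible quotient of $\bar\Theta$ which is not supercuspidal. By Lemma~\ref{lem:Q}, each of $\bar\delta$ and $g_\infty\bar\delta$ generates $\bar\Theta$, and $I$ acts on them by the distinct characters $d^r$ and $a^r$. Their images in $\pi^{I(1)}$ are therefore linearly independent. So $\pi$ is a principal series, and $U$ kills $\pi^{I(1)}$. Let $\mathcal B\subset G$ be the upper triangular subgroup, so that $G=\mathcal BI(1)\sqcup\mathcal Bg_\infty I(1)$, and let $\varphi\in\pi^{I(1)}$ have support $\mathcal Bg_\infty I(1)$. The matrix $wg_\mu=\mat01p{[\mu]}$ lies in $\mathcal BI(1)$ for $\mu\neq0$, and equals $g_\infty$ for $\mu=0$. Thus $(U\varphi)(w)=\varphi(g_\infty)\neq0$, a contradiction.
\end{proof}

\section{The second layer of $Q$}\label{sec:second}

Let $f\geq2$ and $s=bp^h$ with $1\leq b\leq p-1$, so that $\varepsilon=0$. By Bardoe and Sin \cite{BS} (see also \cite[\S2]{BP}), the module $\ind_B^\Gamma d^r$ is then uniserial of length $f+1$. Its second factor from the top is
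\[
\sigma'=V_n\otimes{\det}^{p^{h+1}},\qquad n_h=b-1,\quad n_{h+1}=p-2,\quad n_i=p-1\text{ otherwise}.
\]
Thus $Q$ is uniserial of length $f$, and $\sigma'=Q'/Q''$ for the maximal proper submodule $Q''$ of $Q'$. By definition, $F'$ is the image of $\ind_{KZ}^GQ'$ in $\bar\Theta$ modulo that of $\ind_{KZ}^GQ''$.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Put $m=(p-b)p^h$ and
\[
P=\sum_{\mu\in\F_q}[\mu]^m([\mu]X+Y)^r .
\]
Then $\cl P$ is a combination of translates of $x$, so $\cl P\in a_p\Theta$. We compute the values and derivatives of $P$ modulo $p$. We have $P_\infty\equiv\sum_\mu\mu^m=0$ and $P_{\infty,i}\equiv r_i\sum_\mu\mu^{m+p^i}=0$. Indeed, modulo $q-1$ each exponent is $p^h$ times a positive integer which is at most $p-1+p^{f-1}<q-1$. For $\lambda\in\F_q$, the substitution $\mu=\nu+\lambda$ gives
\[
P_\lambda\equiv\sum_{\nu\in\F_q}(\nu^{p^h}+\lambda^{p^h})^{p-b}\,\nu^r,\qquad
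P_{\lambda,i}\equiv r_i\sum_{\nu\in\F_q}(\nu^{p^h}+\lambda^{p^h})^{p-b}\,\nu^{r-p^i}.
\]
On expanding, the exponents of $\nu$ are positive, and are congruent modulo $q-1$ to $jp^h$ and $jp^h-p^i$ respectively, with $b\leq j\leq p$. The former are never divisible by $q-1$, so $P_\lambda\equiv0$. The latter are divisible by $q-1$ only for $(j,i)=(1,h)$ and $(j,i)=(p,h+1)$. The first pair occurs only if $b=1$, and then contributes nothing since $p\mid r_h$. The second contributes $-r_{h+1}$. By Lemma~\ref{lem:key}(2),
\[
-pr_{h+1}Uy_{h+1}\in a_p\cl P+pa_p\Theta\subset a_p^2\Theta .
\]
Since $p\nmid r_{h+1}$ and $v(a_p^2)>1$, we obtain $U\bar y_{h+1}=0$.

It remains to locate $y_{h+1}$. The group $H=\{\mat100d\}\subset\Gamma$ has order prime to $p$, and acts on $B\backslash\Gamma$ with two fixed points and one free orbit. So $\ind_B^\Gamma d^r$ restricts to the sum of the characters $1$ and $d^r$ and the regular representation of $H$. Hence the character $d^{p^{h+1}}$ occurs exactly once, on the line spanned by the image of $X^rY_{h+1}/X_{h+1}$. It is also the character of $H$ on $X^n\in\sigma'$. Therefore the image of $X^rY_{h+1}/X_{h+1}$ in $Q$ lies in $Q'$ and projects to an $I(1)$-invariant generator $e'$ of $\sigma'$. As $p>2$, we have $\dim\sigma'>1$. By \eqref{eq:Tweight}, the image of $T[\Id,e']$ in $F'$ is the class of $U\bar y_{h+1}=0$, and we conclude as in the proof of Theorem~\ref{thm:main}.
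\end{proof}

\end{document}
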